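\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\triangleright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Baxterization of non-involutive solutions from (skew) braces]{Baxterization of non-involutive solutions of the Yang--Baxter equation from (skew) braces}
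\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a spectral parameter into non-involutive set-theoretic solutions of the Yang--Baxter equation. For every deformed solution coming from a finite brace we construct a regular trigonometric $R$-matrix, on a larger finite-dimensional space, whose braid limit contains the given solution as an invariant block. Each of these solutions therefore gives an integrable quantum spin chain with nearest-neighbour interaction. The same is shown for every finite quandle with abelian displacement group. For an arbitrary finite non-degenerate solution, in particular for those coming from skew braces, we obtain a set-theoretic Baxterization: after a Drinfeld twist, the solution is contained in the braid limit of an analytic Yang--Baxter map with spectral parameter on a product of Grassmannians.
\end{abstract}

\maketitle

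\section*{Introduction}

\noindent Drinfeld's proposal \cite{Drin} to study the Yang--Baxter equation (YBE) on sets has produced a very large supply of constant solutions. The involutive ones are governed by Rump's braces \cite{ESS,Rump}, and the non-involutive ones by skew braces and racks \cite{GV,LV,LYZ,Sol}. Doikou and Rybo{\l}owicz \cite{DR} showed that braces also give non-involutive solutions. They attached a deformed solution $\check r_z$ to every distributive element $z$ of a (skew) brace.

A constant solution does not by itself define an integrable spin chain. For that one needs a solution $\check R(u)$ of the YBE with a spectral parameter, which is the identity at one value of $u$ and tends to the given solution at infinity. Jones \cite{Jones} called the passage from one to the other \emph{Baxterization}. For an involutive solution it is achieved by a linear combination of $\check r$ and the identity, and the resulting chains are studied in \cite{DS}. This formula depends on the relation $\check r^2=\id$. The paper \cite{DR} closes by singling out two problems in the non-involutive case: to find a universal $R$-matrix, and to Baxterize. The first was treated in \cite{DRS}. The present paper is about the second.

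We allow the space of states to grow, and ask that the given solution be an invariant block of the braid limit. With this understanding we Baxterize all the solutions that \cite{DR} obtains from finite braces.

\begin{thmA}
Let $(X,\check r)$ be a deformed solution on a finite brace, or the solution of a finite quandle with abelian displacement group. There are a finite-dimensional space $V$, a linear injection $\iota:\C X\to V$ and a rational function $\check R(u)$ with values in $\mathrm{End}(V\otimes V)$ such that
\[
\check R_{12}(u)\,\check R_{23}(uv)\,\check R_{12}(v)=\check R_{23}(v)\,\check R_{12}(uv)\,\check R_{23}(u),
\]
\[
\check R(1)=\id,\qquad \check R(u)\check R(u^{-1})=\id,\qquad \check R(\infty)(\iota\otimes\iota)=(\iota\otimes\iota)\,\check r .
\]
\end{thmA}

For skew braces, and for general solutions, we Baxterize within Drinfeld's own setting of maps between sets.

\begin{thmB}
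Every finite non-degenerate solution is, after a Drinfeld twist, contained in the braid limit of a real-analytic, non-degenerate Yang--Baxter map $\check r(u)$ on a product of Grassmannians. The map has a Lax matrix, and on a dense open set it extends analytically to $u=1$, where it is the identity.
\end{thmB}

Both proofs rest on the refactorization of a product of two matrix functions, and the two families of refactorizations are known. For Theorem A we use the geometric $R$-matrix \cite{Eti,LP}, whose quantization is due to Inoue, Lam and Pylyavskyy \cite{ILP}, at a root of unity. The closest earlier Baxterizations we know are the Fateev--Zamolodchikov model \cite{FZ} and the generalized chiral Potts models \cite{BKMS,DJMM1}. Their braid limits are tied to the homology of cyclic branched covers \cite{GJ,DJMM2}, that is, to one special series of affine quandles. For Theorem B we use the collision maps of matrix solitons \cite{GoV,TU,Ves}. What we add is that these two families are universal. Products and twists of the first contain every deformed solution from a finite brace, and the second contains every finite rack. We prove all the properties of the two families that we need.

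The paper is arranged as follows.

\begin{enumerate}
\item Section 1 fixes the notation and rewrites the deformed solutions in terms of an additive automorphism of the brace.
\item Section 2 constructs a regular $R$-matrix as an automorphism of a finite-dimensional quantum torus and computes its braid limit (Theorem \ref{thm:Phi}).
\item Section 3 proves Theorem A (Theorems \ref{thm:brace} and \ref{thm:medial}). A brace is covered by a free module, which splits into copies of the model of Section 2, and the brace multiplication is restored by a Drinfeld twist. For braces of odd order we obtain a set-theoretic cover that is Baxterized on its own space.
\item Section 4 proves Theorem B (Theorem \ref{thm:rack} and Corollary \ref{cor:all}) and describes what remains open.
\end{enumerate}

\section{Preliminaries}

\noindent A \emph{solution} is a set $X$ with a bijection $\check r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X\times X$ such that $\check r_{12}\check r_{23}\check r_{12}=\check r_{23}\check r_{12}\check r_{23}$. It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are bijective. We write $\C X$ for the vector space with basis $\{e_x\}_{x\in X}$, and use the same symbol for a map of sets and for its linear extension. The matrices of \cite{DR} are the transposes of ours, so they will appear at $u=0$ instead of $u=\infty$.

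\begin{definition}\label{def:bax}
A \emph{regular $R$-matrix} on a finite-dimensional space $V$ is a rational function $\check R(u)$ with values in $\mathrm{End}(V\otimes V)$, without poles at $u=0,1,\infty$, such that $\check R(1)=\id$, $\check R(u)\check R(u^{-1})=\id$ and
\begin{equation}\label{YBE}
\check R_{12}(u)\,\check R_{23}(uv)\,\check R_{12}(v)=\check R_{23}(v)\,\check R_{12}(uv)\,\check R_{23}(u).
\end{equation}
Its \emph{braid limit} is $\check R(\infty)$. It is a \emph{Baxterization} of a finite solution $(X,\check r)$ if $\check R(\infty)(\iota\otimes\iota)=(\iota\otimes\iota)\check r$ for some linear injection $\iota:\C X\to V$.
\end{definition}

A tensor product of regular $R$-matrices is a regular $R$-matrix. A Baxterization of a solution is also one of each of its subsolutions, and the same is true for quotients.

\begin{lemma}\label{lem:cover}
Let $\pi:Y\to X$ be a surjective homomorphism of finite solutions. Every Baxterization of $Y$ is a Baxterization of $X$.
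\end{lemma}

\begin{proof}
Put $j(e_x)=\sum_{\pi(y)=x}e_y$. Since $\check r_Y$ and $\check r_X$ are bijective, $\check r_Y$ maps the fibre of $\pi\times\pi$ over $(x,x')$ onto the fibre over $\check r_X(x,x')$. Hence $\check r_Y(j\otimes j)=(j\otimes j)\check r_X$, and we may replace $\iota$ by $\iota j$.
\end{proof}

A \emph{rack} is a set with an operation $x\tr y=s_x(y)$, where the $s_x$ are bijections and $s_xs_ys_x^{-1}=s_{x\tr y}$. It gives the solution $\check r_\tr(x,y)=(x\tr y,x)$. A \emph{quandle} is a rack in which $x\tr x=x$. The \emph{displacement group} $\Dis(X)$ is generated by the permutations $s_xs_y^{-1}$. A module over $\Z[t^{\pm1}]$ is a quandle, called \emph{affine}, under $x\tr y=(1-t)x+ty$.

\begin{theorem}[\cite{Sol,LYZ,LV}]\label{thm:guitar}
Let $(X,\check r)$ be a non-degenerate solution. There is a rack structure on $X$, called the derived rack, such that the bijections
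\[
X^m\to X^m,\qquad (x_j)_{j}\mapsto\big(\tau_{x_m}\cdots\tau_{x_{j+1}}(x_j)\big)_{j},
\]
intertwine $\check r_{j,j+1}$ with $(\check r_\tr)_{j,j+1}$ for all $1\le j<m$.
\end{theorem}

These bijections are one of the two admissible Drinfeld twists discussed in \cite{Doi,DR}.

A \emph{skew brace} is a set $B$ with two group operations such that $a\circ(b+c)=a\circ b-a+a\circ c$. We call it a \emph{brace} if $+$ is commutative; no right distributivity is assumed. In a brace the maps $\lambda_a(b)=a\circ b-a$ are additive automorphisms, and $\lambda_{a\circ b}=\lambda_a\lambda_b$. Conversely, an abelian group with automorphisms $\lambda_a$ satisfying $\lambda_{a+\lambda_a(b)}=\lambda_a\lambda_b$ is a brace under $a\circ b=a+\lambda_a(b)$.

An element $z$ is \emph{distributive} ($u$-distributive in \cite{DR}) if $(a-b+c)\circ z=a\circ z-b\circ z+c\circ z$ for all $a,b,c$.

\begin{theorem}[\cite{DR}]
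If $z$ is a distributive element of a skew brace $B$, then
\[
\check r_z(a,b)=(c,\;c^{-1}\circ a\circ b),\qquad c=a\circ b-a\circ z+z,
\]
is a non-degenerate solution, called the deformed solution.
\end{theorem}

For braces it is convenient to work slightly more generally. Let $T$ be an additive automorphism of a brace $B$ that commutes with all $\lambda_a$. Define bijections of $B\times B$ by
\begin{equation}\label{defs}
\beta_T(\alpha,\gamma)=(\alpha+\gamma-T\alpha,\;T\alpha),\qquad J(a,b)=(a,\lambda_a(b)),\qquad \check r^T=J^{-1}\beta_TJ .
\end{equation}
The map $\beta_T$ is the Burau solution. The map $\check r^T$ is a solution as well, by the argument of Lemma \ref{lem:twist} below.

\begin{lemma}\label{lem:T}
Let $z$ be a distributive element of a brace $B$. Then $T(a)=a\circ z-z$ is an additive automorphism that commutes with all $\lambda_a$, and $\check r_z=\check r^T$.
\end{lemma}

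\begin{proof}
Distributivity with $b=0$ says that $T$ is additive, and $T$ is clearly bijective. Both $T\lambda_a(b)=T(a\circ b)-T(a)$ and $\lambda_aT(b)=\lambda_a(b\circ z)-\lambda_a(z)$ are equal to $a\circ b\circ z-a\circ z$. Finally, $\beta_TJ(a,b)=(c,Ta)$ with $c=a\circ b-Ta$. If $J^{-1}(c,Ta)=(c,d)$, then $c\circ d=c+Ta=a\circ b$.
\end{proof}

\section{A regular $R$-matrix from refactorization at a root of unity}

\noindent Fix integers $n,k\ge2$. Indices $i$ are read modulo $k$, and $\delta_i$ are the unit vectors of $\Z^k$. We use the bilinear form
\[
\la\alpha,\gamma\ra=\sum_i\alpha_i(\gamma_i-\gamma_{i+1}).
\]
It is invariant under the cyclic shift of indices, it vanishes when either argument is $(1,\dots,1)$, and
\begin{equation}\label{form}
\la\delta_{i-1},\gamma\ra=\gamma_{i-1}-\gamma_i=-\la\gamma,\delta_i\ra .
\end{equation}

For a $k$-tuple $\xi$ in a ring, put $W(\xi)=1+\nu\sum_i\xi_iE_{i,i+1}$. Here $E_{i,j}$ are the $k\times k$ matrix units and $\nu$ is a central indeterminate.

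\begin{lemma}\label{lem:unique}
Let $\mathfrak m$ be the ideal of a ring generated by a central element, and assume that $\bigcap_r\mathfrak m^r=0$. Let
\[
G=1+\nu\sum_ig_iE_{i,i+1}+\nu^2\sum_ih_iE_{i,i+2},\qquad g_i,h_i\in\mathfrak m,
\]
and let $\tilde G$ be of the same form. If $W(\xi)G=W(\tilde\xi)\tilde G$ and all $\xi_i$ are invertible, then $\xi=\tilde\xi$ and $G=\tilde G$.
\end{lemma}

\begin{proof}
The elements $\xi_i+g_i$, $\ \xi_ig_{i+1}+h_i$ and $\xi_ih_{i+1}$ agree with their counterparts with tildes. Write $\Delta\xi_i=\xi_i-\tilde\xi_i$, and similarly for $g$ and $h$. Then
\[
\Delta\xi_i=-\Delta g_i,\qquad \xi_i\,\Delta g_{i+1}=-\Delta\xi_i\,\tilde g_{i+1}-\Delta h_i,\qquad \xi_i\,\Delta h_{i+1}=-\Delta\xi_i\,\tilde h_{i+1}.
\]
If all $\Delta\xi_i$ lie in $\mathfrak m^r$, then all $\Delta h_i$, hence all $\Delta g_i$, hence all $\Delta\xi_i$ lie in $\mathfrak m^{r+1}$. So all the differences vanish.
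\end{proof}

Let $\mathcal T$ be the algebra over $\Z[q^{\pm1}]$ generated by invertible elements $x_i,y_i$, with relations
\begin{equation}\label{rel}
x_ix_j=x_jx_i,\qquad y_iy_j=y_jy_i,\qquad x_iy_j=q^{\la\delta_i,\delta_j\ra}y_jx_i .
\end{equation}
The monomials $x^\alpha y^\gamma$ form a basis, and $x^\alpha y^\gamma=q^{\la\alpha,\gamma\ra}y^\gamma x^\alpha$. In $\mathcal T[[u]]$ define
\[
m_{i,j}=y_i^{-1}y_{i-1}^{-1}\cdots y_{i-j}^{-1}\;x_{i-j}\cdots x_{i-1},\qquad \varepsilon_i=\sum_{j\ge0}u^jm_{i,j},
\]
so that $m_{i,0}=y_i^{-1}$. The series $\varepsilon_i$ is invertible, and $y_{i+1}\varepsilon_{i+1}=1+u\,\varepsilon_ix_i$. We set
\begin{equation}\label{prime}
x_i'=\varepsilon_i^{-1}y_{i+1}\varepsilon_{i+1}=ux_i+\varepsilon_i^{-1},\qquad
y_i'=\varepsilon_{i-1}x_{i-1}\varepsilon_i^{-1}=u^{-1}(y_i-\varepsilon_i^{-1}).
\end{equation}
Since $\varepsilon_ix_i$ commutes with $y_{i+1}\varepsilon_{i+1}$, we obtain
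\begin{equation}\label{refac}
x_i'+uy_i'=ux_i+y_i,\qquad x_i'y_{i+1}'=x_iy_{i+1}.
\end{equation}
Equivalently, $W(x')W(uy')=W(ux)W(y)$.

\begin{proposition}\label{prop:rel}
The elements $x_i',y_i'$ satisfy the relations \eqref{rel}.
\end{proposition}

\begin{proof}
Their constant terms are $x_i^0=y_i$ and $y_i^0=y_{i-1}^{-1}x_{i-1}y_i$. We first check \eqref{rel} for these. Interchanging the monomials $x^\alpha y^\gamma$ and $x^{\alpha'}y^{\gamma'}$ produces the power of $q$ with exponent $\la\alpha,\gamma'\ra-\la\alpha',\gamma\ra$. For the pair $x_i^0,x_j^0$ this exponent is $0$. For the pair $x^0_i,y^0_j$ it is $-\la\delta_{j-1},\delta_i\ra=\la\delta_i,\delta_j\ra$, by \eqref{form}. For the pair $y^0_i,y^0_j$ it is
\[
\la\delta_{i-1},\delta_j-\delta_{j-1}\ra-\la\delta_{j-1},\delta_i-\delta_{i-1}\ra .
\]
This is $0$, because each of the two terms equals $-\la\delta_i,\delta_j\ra-\la\delta_j,\delta_i\ra$.

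We now extend scalars to $\C(q)$ and show that $x',y'$ are conjugate to $x^0,y^0$. Let
\[
F=\sum_{d\in\Z_{\ge0}^k}u^{|d|}c(d)\,y^{-d}x^d,\qquad
c(d)=(-1)^{|d|}\prod_i\frac{q^{\,d_id_{i+1}-\binom{d_i}{2}}}{(1-q)\cdots(1-q^{d_i})},
\]
where $|d|=\sum_id_i$. Put $c(d)=0$ if $d$ has a negative entry. Then, for $d\in\Z^k_{\ge0}$,
\begin{equation}\label{ratio}
c(d-\delta_i)=-(1-q^{d_i})\,q^{\,d_i-1-d_{i-1}-d_{i+1}}\,c(d).
\end{equation}
By \eqref{form}, the element $x_i^0y_{i+1}^0=x_iy_{i+1}$ commutes with every $y^{-d}x^d$, and so with $F$. We claim that
\begin{equation}\label{intertw}
F\,(x_i^0+uy_i^0)=(ux_i+y_i)\,F .
\end{equation}
The coefficients of $u^{|d|}y^{\delta_i-d}x^d$ on the two sides are
\[
c(d)\,q^{d_i-d_{i-1}}+c(d-\delta_{i-1})\,q^{\,d_i-2d_{i-1}+d_{i-2}+1}
\qquad\text{and}\qquad
c(d)+c(d-\delta_i)\,q^{\,d_{i+1}-d_i+1}.
\]
By \eqref{ratio}, both are equal to $c(d)\big(1+q^{d_i-d_{i-1}}-q^{-d_{i-1}}\big)$. This proves \eqref{intertw}.

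Thus $Fx_i^0F^{-1}$ and $Fy_i^0F^{-1}$ solve \eqref{refac}. By Lemma \ref{lem:unique} they are $x_i'$ and $y_i'$. Hence \eqref{rel} holds for $x',y'$ over $\C(q)$, and therefore in $\mathcal T[[u]]$.
\end{proof}

We now specialize $q$ to a primitive $n$-th root of unity $\omega$. Put
\[
\Lambda=\Lambda_{n,k}=(\Z/n)[t]/(1+t+\dots+t^{k-1}).
\]
We identify $\Lambda$ with $(\Z/n)^k/\la(1,\dots,1)\ra$ by $t^i\leftrightarrow\delta_i$. The form $\la\ ,\ \ra$ descends to $\Lambda$, with values in $\Z/n$.

Let $\A_2$ be the complex algebra with relations \eqref{rel} at $q=\omega$, together with
\begin{equation}\label{central}
x_i^n=y_i^n=1,\qquad \prod_ix_i=\prod_iy_i=1 .
\end{equation}
It is a twisted group algebra of $\Lambda^2$. We identify it with $\C\Lambda\otimes\C\Lambda$ by $x^\alpha y^\gamma\leftrightarrow e_\alpha\otimes e_\gamma$, and we give $x^\alpha y^\gamma$ the \emph{degree} $\alpha+\gamma\in\Lambda$.

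In $\A_2$ we have $m_{i,j+k}=m_{i,j}$. Hence
\[
\varepsilon_i=\frac{\kappa_i}{1-u^k},\qquad\text{where}\qquad \kappa_i=\sum_{j=0}^{k-1}u^jm_{i,j}.
\]
We shall use the $q$-binomial theorem in the following form: if $a_{j'}a_j=\omega a_ja_{j'}$ for all $j<j'$, then $(\sum_j a_j)^n=\sum_j a_j^n$.

\begin{lemma}\label{lem:root}
In $\A_2[[u]]$ we have $\kappa_i^n=1+u^n+\dots+u^{(k-1)n}$, and the elements $x_i',y_i'$ satisfy \eqref{central}.
\end{lemma}

\begin{proof}
Write $m_{i,j}=y^{-I_j-\delta_i}x^{I_j}$ with $I_j=\delta_{i-1}+\dots+\delta_{i-j}$. By \eqref{form}, $\la I_j,\gamma\ra=\gamma_{i-j}-\gamma_i$. So, for $0\le j,j'<k$, the number $\la I_j,I_{j'}+\delta_i\ra$ is $0$ if $j\le j'$ and $-1$ if $j>j'$. Therefore $m_{i,j}^n=1$, and $m_{i,j'}m_{i,j}=\omega\, m_{i,j}m_{i,j'}$ for $j<j'$. This gives the formula for $\kappa_i^n$.

The products $x_1'\cdots x_k'$ and $y_1'\cdots y_k'$ telescope by \eqref{prime}, and both are equal to $1$.

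Now raise the two equations \eqref{refac} to the $n$-th power, using Proposition \ref{prop:rel}. The same power of $\omega$ appears on both sides of the second equation, so we get
\[
(x_i')^n+u^n(y_i')^n=1+u^n,\qquad (x_i')^n(y_{i+1}')^n=1 .
\]
The constant tuples $1$ solve these equations. By Lemma \ref{lem:unique}, $(x_i')^n=(y_i')^n=1$.
\end{proof}

It follows that there is an algebra endomorphism $\Phi(u)=\Phi_\omega(u)$ of $\A_2$ with
\begin{equation}\label{Phi}
\Phi(u)x_i=ux_i+(1-u^k)\kappa_i^{-1},\qquad \Phi(u)y_i=\kappa_{i-1}x_{i-1}\kappa_i^{-1},
\end{equation}
where $\kappa_i^{-1}=\kappa_i^{n-1}/(1+u^n+\dots+u^{(k-1)n})$.

\begin{theorem}\label{thm:Phi}
The map $\Phi_\omega(u)$ is a regular $R$-matrix on $\C\Lambda$. It preserves the degree and commutes with $t\otimes t$. Its braid limit is
\[
\Phi_\omega(\infty)(e_\alpha\otimes e_\gamma)=c_\omega(\alpha,\gamma)\;e_{\alpha+\gamma-t\alpha}\otimes e_{t\alpha},
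\]
where $c_\omega(\alpha,\gamma)$ is a root of unity and $c_\omega(\alpha,\gamma)\,c_{\omega^{-1}}(\alpha,\gamma)=1$.
\end{theorem}

\begin{proof}
By \eqref{Phi}, $\Phi(u)$ is rational and has no pole at $u=0$ or $u=1$. At $u=1$ we get $x_i'=x_i$, and then $y_i'=y_i$ by \eqref{refac}. So $\Phi(1)=\id$. Each $m_{i,j}$ has degree $-\delta_i$, so $\Phi(u)$ preserves the degree. The formulas \eqref{Phi} are invariant under the shift of indices, which acts as $t\otimes t$.

To prove \eqref{YBE}, let $\A_3\cong(\C\Lambda)^{\otimes3}$ be the algebra with three families of generators $x_i,y_i,w_i$ and basis $x^\alpha y^\gamma w^\eta$, in which each of the ordered pairs $(x,y)$, $(x,w)$, $(y,w)$ satisfies the relations of $\A_2$. The commutation rule between $w_i$ and a monomial in $x,y$ depends only on the degree of that monomial. Hence $\Phi_{12}(u)$ is an algebra endomorphism of $\A_3$ that fixes the $w_i$. In the same way, $\Phi_{23}(u)$ is an algebra endomorphism that fixes the $x_i$.

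Put $\Pi(a,b,c)=W(ax)W(by)W(cw)$. By \eqref{refac}, acting on matrix entries,
\[
\Phi_{12}(u)\,\Pi(a,ua,c)=\Pi(ua,a,c),\qquad \Phi_{23}(u)\,\Pi(a,b,ub)=\Pi(a,ub,b).
\]
Let $\Psi$ and $\Psi'$ be the two sides of \eqref{YBE} for $\Phi$, regarded as endomorphisms of $\A_3[[u,v]]$. Both send $\Pi(1,v,uv)$ to $\Pi(uv,v,1)$. Therefore
\[
W(\Psi x)\,W(v\Psi y)\,W(uv\Psi w)=W(\Psi'x)\,W(v\Psi'y)\,W(uv\Psi'w).
\]
Lemma \ref{lem:unique} with $\mathfrak m=(v)$ gives $\Psi x=\Psi'x$. After cancelling powers of $v$, it also gives $W(\Psi y)W(u\Psi w)=W(\Psi'y)W(u\Psi'w)$. The same lemma with $\mathfrak m=(u)$ gives $\Psi y=\Psi'y$ and $\Psi w=\Psi'w$. Thus $\Psi=\Psi'$, which is \eqref{YBE}.

Let $U(u)=\Phi(u)\Phi(u^{-1})$. Setting $v=u^{-1}$ in \eqref{YBE} gives $U_{12}(u)=U_{23}(u^{-1})$. So $U(u)$ acts only on the second tensor factor, and $U(u^{-1})$ acts only on the first. Replacing $u$ by $u^{-1}$, we see that $U(u)$ is a scalar. It fixes the unit of $\A_2$, so $U(u)=\id$.

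Finally, $\Phi(0)$ sends $x_i,y_i$ to $x_i^0,y_i^0$. So it sends $x^\alpha y^\gamma$ to a power of $\omega$ times $x^{t^{-1}\gamma}y^{\alpha+\gamma-t^{-1}\gamma}$. This map is invertible. Hence $\Phi$ has no pole at infinity, and $\Phi(\infty)=\Phi(0)^{-1}$ has the stated form. The matrix of $\Phi_{\omega^{-1}}(0)$ is the complex conjugate of that of $\Phi_\omega(0)$, which gives the last assertion.
\end{proof}

\begin{example}
Let $k=2$. Then $\Lambda=\Z/n$ and $t=-1$. Writing $x=x_0$, $y=y_0$ and $g=yx^{-1}$, we find
\[
\Phi(u)x=\frac{u+g}{1+ug}\;x .
\]
The fraction is the ratio of consecutive Boltzmann weights of the Fateev--Zamolodchikov model \cite{FZ}.
\end{example}

\section{Baxterization of the solutions from braces}

\noindent Two things separate Theorem \ref{thm:Phi} from a deformed solution: the phases $c_\omega$, and the multiplication of the brace. We remove the phases by pairing $\omega$ with $\omega^{-1}$.

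For a finite set $S$, put
\[
A=\Lambda^{S\times\{+,-\}},\qquad D=\{\alpha\in A:\ \alpha_{s,+}=\alpha_{s,-}\text{ for all }s\in S\}\cong\Lambda^S .
\]
On $\C A=(\C\Lambda)^{\otimes(S\times\{+,-\})}$ consider the regular $R$-matrix
\begin{equation}\label{RS}
\Phi^S(u)=\bigotimes_{s\in S}\big(\Phi_\omega(u)\otimes\Phi_{\omega^{-1}}(u)\big).
\end{equation}
Theorem \ref{thm:Phi} immediately gives the following.

\begin{lemma}\label{lem:RS}
The matrix $\Phi^S(u)$ preserves the degree $\alpha+\gamma\in A$ of $e_\alpha\otimes e_\gamma$. It commutes with $t\otimes t$, and with $g\otimes g$ for every permutation $g$ of $S$. Its braid limit acts on $\C D\otimes\C D$ as the Burau solution $\beta_t$ of \eqref{defs}.
\end{lemma}

The multiplication is brought in by the twist $J$ of \eqref{defs}. For constant solutions this twist goes back to \cite{ESS}; see also \cite{Doi,DR}. It remains admissible in the presence of a spectral parameter.

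\begin{lemma}\label{lem:twist}
Let $A$ be a finite brace. Let $\check R(u)$ be a regular $R$-matrix on $\C A$ that preserves the degree and commutes with $\lambda_a\otimes\lambda_a$ for all $a\in A$. Then $J^{-1}\check R(u)J$ is a regular $R$-matrix.
\end{lemma}

\begin{proof}
Only \eqref{YBE} needs proof. Let $J_3(a,b,c)=(a,\lambda_a(b),\lambda_{a\circ b}(c))$. Then $J_3=K\,J_{12}=K'J_{23}$, where
\[
K(\alpha,\gamma,c)=(\alpha,\gamma,\lambda_{\alpha+\gamma}(c)),\qquad K'(a,\alpha,\gamma)=(a,\lambda_a(\alpha),\lambda_a(\gamma)).
\]
The two hypotheses say that $K$ commutes with $\check R_{12}(u)$ and that $K'$ commutes with $\check R_{23}(u)$. So conjugation by $J_3$ turns $\check R_{12}$ and $\check R_{23}$ into $(J^{-1}\check RJ)_{12}$ and $(J^{-1}\check RJ)_{23}$.
\end{proof}

\begin{theorem}\label{thm:brace}
Let $B$ be a finite brace and let $T$ be an additive automorphism commuting with all $\lambda_a$. Then $\check r^T$ has a Baxterization. In particular, every deformed solution $\check r_z$ on a finite brace has a Baxterization.
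\end{theorem}

\begin{proof}
Choose $n\ge2$ with $nB=0$. Choose $k\ge2$ with $1+T+\dots+T^{k-1}=0$; for instance, $k$ may be $n$ times the order of $T$. Then $B$ is a module over $\Lambda=\Lambda_{n,k}$, with $t$ acting as $T$, and the maps $\lambda_a$ are $\Lambda$-linear.

Let $S\subseteq B$ be a generating set of $(B,+)$ that is stable under all $\lambda_a$, for instance $S=B$. Form $A$ and $D$ as above. The group $(B,\circ)$ permutes $S$ through $\lambda$, and so it acts $\Lambda$-linearly on $A$. We write this action as $a\cdot\alpha$. Define
\[
\pi:A\to B,\qquad \pi(\alpha)=\sum_{s\in S}\alpha_{s,+}\,s .
\]
This map is $\Lambda$-linear, it satisfies $\pi(a\cdot\alpha)=\lambda_a\pi(\alpha)$, and it maps $D$ onto $B$.

For $\alpha,\gamma\in A$ put $\lambda_\alpha(\gamma)=\pi(\alpha)\cdot\gamma$. Then
\[
\pi(\alpha+\lambda_\alpha(\gamma))=\pi(\alpha)\circ\pi(\gamma),
\]
and so $\lambda_{\alpha+\lambda_\alpha(\gamma)}=\lambda_\alpha\lambda_\gamma$. Thus $A$ is a brace, $t$ commutes with all $\lambda_\alpha$, the subgroup $D$ is a $t$-stable subbrace, and $\pi$ is a homomorphism of braces.

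Every $\lambda_\alpha$ comes from a permutation of $S$. By Lemmas \ref{lem:RS} and \ref{lem:twist},
\[
\check R(u)=J^{-1}\,\Phi^S(u)\,J
\]
is a regular $R$-matrix on $\C A$. Its braid limit acts on $\C D\otimes\C D$ as $J^{-1}\beta_tJ=\check r^t$. So $\check R(u)$ is a Baxterization of $(D,\check r^t)$.

Since $\pi$ commutes with $J$ and satisfies $\pi t=T\pi$, it is a surjective homomorphism of solutions $(D,\check r^t)\to(B,\check r^T)$. Lemma \ref{lem:cover} finishes the proof for $\check r^T$, and Lemma \ref{lem:T} gives the statement on $\check r_z$.
\end{proof}

For braces of odd order the doubling can be avoided, and the whole braid limit is then set-theoretic.

\begin{corollary}\label{cor:odd}
In Theorem \ref{thm:brace}, suppose that $|B|$ is odd. Then $(B,\check r^T)$ is a quotient of a solution $(\tilde B,\check r^t)$ on a finite brace $\tilde B$ such that $\check r^t$ is exactly the braid limit of a regular $R$-matrix on $\C\tilde B$.
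\end{corollary}

\begin{proof}
Take $n$ odd, so that $2$ is invertible modulo $n$. In $\A_2$ use the basis $[\alpha,\gamma]=\omega^{-\la\alpha,\gamma\ra/2}x^\alpha y^\gamma$. Its multiplication rule is
\[
[\alpha,\gamma]\,[\alpha',\gamma']=\omega^{(\la\alpha,\gamma'\ra-\la\alpha',\gamma\ra)/2}\,[\alpha+\alpha',\gamma+\gamma'],
\]
which involves only the commutator form. We have $x_i^0=[0,\delta_i]$ and $y_i^0=[\delta_{i-1},\delta_i-\delta_{i-1}]$, and the automorphism $\Phi(0)$ preserves the commutator form. So $\Phi(0)$ permutes the new basis without phases.

In $\A_3$ use the basis
\[
\omega^{-\la\alpha+\gamma,\eta\ra/2}\,[\alpha,\gamma]\,w^\eta=\omega^{-\la\alpha,\gamma+\eta\ra/2}\,x^\alpha\,[\gamma,\eta],
\]
where $[\gamma,\eta]$ is formed from $y$ and $w$. As $\Phi$ preserves the degree, in this basis $\Phi_{12}$ and $\Phi_{23}$ still act on two adjacent factors, through the matrix of $\Phi$ in the basis $[\alpha,\gamma]$. This matrix therefore satisfies Theorem \ref{thm:Phi} with $c_\omega=1$. Now repeat the proof of Theorem \ref{thm:brace} with $A=D=\tilde B=\Lambda^S$, using one copy of this matrix for each $s\in S$.
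\end{proof}

\begin{example}
Let $B=\mathrm U(\Z/2^m\Z)$ be the brace of \cite{DR}, with $m\ge2$, addition $a-1+b$ and the usual multiplication. The map $a\mapsto(a-1)/2$ identifies $(B,+)$ with $\Z/2^{m-1}$, and $T$ becomes multiplication by $z$. For the non-involutive solution $\check r_7$ on $\mathrm U(\Z/16\Z)$ we have $T=-1$. We may take $n=8$, $k=2$, and for $S$ the four odd residues modulo $8$. The resulting Baxterization is a twist of a product of eight copies of $\Phi_{\omega^{\pm1}}(u)$.
\end{example}

\begin{remark}
Let $\check R(u)$ be any of these $R$-matrices, let $\mathcal P$ be the flip, and put $R=\mathcal P\check R$. By the usual argument, \eqref{YBE} implies that the transfer matrices $\mathrm{tr}_0\big(R_{0N}(u)\cdots R_{01}(u)\big)$ commute. Since $\check R(1)=\id$, their logarithmic derivative at $u=1$ is the periodic nearest-neighbour Hamiltonian with density $\check R'(1)$. This density is explicit. By \eqref{Phi} and \eqref{refac}, $\Phi'(1)$ is the derivation of $\A_2$ given by
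\[
x_i\mapsto x_i-\kappa_i^{\,n-1},\qquad y_i\mapsto\kappa_i^{\,n-1}-y_i,
\]
with $\kappa_i$ evaluated at $u=1$. The density $\check R'(1)$ is the sum of these operators over the factors of \eqref{RS}, conjugated by $J$. We do not claim that it is Hermitian.
\end{remark}

The same model handles a class of solutions that is defined without reference to a brace. The covering used in the proof is a finite version of the description of free medial quandles in \cite{JPZ}.

\begin{theorem}\label{thm:medial}
If $X$ is a finite quandle with abelian displacement group, then $\check r_\tr$ has a Baxterization.
\end{theorem}

\begin{proof}
Write $\Dis(X)$ additively. It is normalized by every $s_x$. Since it is abelian, conjugation by $s_x$ is an automorphism $t$ that does not depend on $x$. Let $o$ be the order of $t$. Choose $n\ge2$ with $n\,\Dis(X)=0$, and put $k=n^2o$.

Let $N_j=1+t+\dots+t^{j-1}$ and $G=\sum_{j=0}^{k-1}N_j$. On $\Dis(X)$ we have $N_{no}=0$, so the sequence $N_j$ has period $no$. Hence $N_k$ and $G$ both act as zero. In particular, $\Dis(X)$ is a module over $\Lambda=\Lambda_{n,k}$.

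In $(\Z/n)[t]$ we have $N_k=(t-1)G$, and $t-1$ is not a zero divisor. So the annihilator of $1-t$ in $\Lambda$ is $G\Lambda$, and $\Lambda/(1-t)=\Z/n$.

Let $\{f_x\}_{x\in X}$ be the standard basis of $\Lambda^X$. Fix $x_0\in X$, and let $\varphi:\Lambda^X\to\Dis(X)$ be the $\Lambda$-linear map with $\varphi(f_x)=s_xs_{x_0}^{-1}$. Put
\[
Y=\{f_x+(1-t)\mu:\ x\in X,\ \mu\in\Lambda^X\},\qquad \pi\big(f_x+(1-t)\mu\big)=\varphi(\mu)(x).
\]
An element of $Y$ determines $x$, by reduction modulo $1-t$. It also determines $\mu$ modulo $G\Lambda^X$. Hence $\pi:Y\to X$ is well defined, and it is clearly surjective.

In the affine quandle $\Lambda^X$ we have
\[
\big(f_x+(1-t)\mu\big)\tr\big(f_y+(1-t)\mu'\big)=f_y+(1-t)\big(f_x-f_y+(1-t)\mu+t\mu'\big).
\]
For $d,d'\in\Dis(X)$, using $s_y(y)=y$, we have in $X$
\[
d(x)\tr d'(y)=d\,s_x\,d^{-1}d'(y)=\big(s_xs_y^{-1}+(1-t)d+td'\big)(y).
\]
So $Y$ is a subquandle of $\Lambda^X$ and $\pi$ is a homomorphism. By Lemma \ref{lem:cover}, it is enough to Baxterize the affine quandle $\Lambda^X$.

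Take $S=X$ in \eqref{RS}, and let $\check R(u)=(1\otimes t)^{-1}\Phi^S(u)(1\otimes t)$. Since $\Phi^S$ commutes with $t\otimes t$, conjugating \eqref{YBE} by $1\otimes t\otimes t^2$ shows that $\check R(u)$ is a regular $R$-matrix. By Lemma \ref{lem:RS}, its braid limit acts on $D\cong\Lambda^X$ by $(\alpha,\gamma)\mapsto((1-t)\alpha+t\gamma,\ \alpha)$, as required.
\end{proof}

Theorems \ref{thm:brace} and \ref{thm:medial} together are Theorem A.

\section{Baxterization of the solutions from skew braces and racks}

\noindent When the additive group of a skew brace is not abelian, the covering by a free module is no longer available. We turn to Yang--Baxter maps with a spectral parameter, in the sense of \cite{Ves}.

For a point $\zeta$ of the open upper half-plane and an orthogonal projection $P$ of $\C^d$, put
\[
b_{\zeta,P}(\nu)=1-P+\frac{\nu-\zeta}{\nu-\bar\zeta}\,P .
\]
This function is unitary for real $\nu$ and equals $1$ at $\nu=\infty$. In the closed upper half-plane it is holomorphic, and invertible except at $\zeta$. We identify the projections of a given rank with the points of a Grassmannian. The next lemma is classical (see \cite{TU,GoV}), and we include the short proof.

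\begin{lemma}\label{lem:pot}
Let $\zeta_1,\dots,\zeta_m$ be distinct, and let $L=b_{\zeta_1,P_1}\cdots b_{\zeta_m,P_m}$, where $P_j$ has a fixed rank $d_j$.
\begin{enumerate}
\item The maps $(P_j)_j\mapsto(\ker L(\zeta_j))_j$ and $(P_j)_j\mapsto(\im L(\zeta_j))_j$ are real-analytic diffeomorphisms between the corresponding products of Grassmannians.
\item For every reordering of the points $\zeta_j$, the function $L$ has exactly one factorization in the new order. The rank attached to each $\zeta_j$ is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b_j=b_{\zeta_j,P_j}$. Then
\[
\ker L(\zeta_j)=(b_{j+1}\cdots b_m)(\zeta_j)^{-1}\im P_j,\qquad \im L(\zeta_j)=(b_1\cdots b_{j-1})(\zeta_j)\ker P_j .
\]
Both systems are triangular, which proves (1).

By (1), there is exactly one product $\tilde L$ in the new order with the same kernels as $L$. At $\zeta_j$ the function $\tilde L^{-1}$ has at most a simple pole, and the image of its residue lies in $\ker\tilde L(\zeta_j)$. So $H=L\tilde L^{-1}$ has no pole in the closed upper half-plane. By symmetry, neither has $H^{-1}$. Since $H(\bar\nu)^*=H(\nu)^{-1}$, the rational function $H$ has no poles at all. Hence $H=H(\infty)=1$.
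\end{proof}

Fix distinct points $\zeta_1,\dots,\zeta_m$ on the open upper unit semicircle, and fix ranks $d_j$. Put $M=\prod_j\mathrm{Gr}(d_j,\C^d)$. For $p=(P_j)_j\in M$ let
\[
L_p=b_{\zeta_1,P_1}\cdots b_{\zeta_m,P_m},\qquad K_j(p)=\ker L_p(\zeta_j),\qquad I_j(p)=\im L_p(\zeta_j).
\]
The unitary group acts on $M$ by conjugation, and $K_j$ and $I_j$ are equivariant.

Let $u>0$ with $u\neq1$. The zeros $u\zeta_j$ of $L_p(\nu/u)$ differ from the points $\zeta_j$. So Lemma \ref{lem:pot} defines a map $\check r(u)(p,q)=(p',q')$ by the Lax equation
\begin{equation}\label{Lax}
L_p(\nu/u)\,L_q(\nu)=L_{p'}(\nu)\,L_{q'}(\nu/u).
\end{equation}

\begin{proposition}\label{prop:soliton}
The maps $\check r(u)$ have the following properties.
\begin{enumerate}
\item We have $\check r(u)\check r(u^{-1})=\id$, and \eqref{YBE} holds whenever $u,v,uv\neq1$.
\item The family extends to a real-analytic map on $([0,\infty]\setminus\{1\})\times M\times M$, and every $\check r(u)$ is non-degenerate.
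\item The braid limit is $\check r(\infty)(p,q)=(L_p(0)\cdot q,\ p)$.
\item There is a dense open set $O\subseteq M\times M$ such that the family extends analytically to $(0,\infty)\times O$, with $\check r(1)=\id$ on $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first identity follows from the uniqueness in Lemma \ref{lem:pot}. For the second, consider $L_p(\nu/a)L_q(\nu/b)L_r(\nu/c)$ with $a=uv$, $b=u$ and $c=1$. Each side of \eqref{YBE} reverses the order of the three scales, provided that we start from the order $(uv,u,1)$ and read the factors from right to left. So both sides produce a factorization of the same function in the same order, and such a factorization is unique.

(2) and (3). Take images at $\nu=\zeta_j$ and kernels at $\nu=u\zeta_j$ in \eqref{Lax}. This gives
\begin{equation}\label{KI}
I_j(p')=L_p(\zeta_j/u)\,I_j(q),\qquad K_j(q')=L_q(u\zeta_j)^{-1}K_j(p).
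\end{equation}
The two matrices here are invertible and analytic for all $u\in[0,\infty]\setminus\{1\}$. By Lemma \ref{lem:pot}(1), the family is analytic there. The same lemma shows that $q\mapsto p'$ is bijective for fixed $p$, and that $p\mapsto q'$ is bijective for fixed $q$. Putting $u=\infty$ in \eqref{KI} gives (3).

(4) Let $O$ be the set of pairs with $K_j(p)\cap I_j(q)=0$ for all $j$. These two subspaces have complementary dimensions, so $O$ is open and dense by Lemma \ref{lem:pot}(1). On $(0,\infty)\times O$ the matrices
\[
L_p(\zeta_j/u)\,L_q(\zeta_j)\qquad\text{and}\qquad L_p(\zeta_j)\,L_q(u\zeta_j)
\]
have constant rank $d-d_j$, also at $u=1$. So the image $I_j(p')$ of the first and the kernel $K_j(q')$ of the second are analytic there. At $u=1$ they are equal to $I_j(p)$ and $K_j(q)$.
\end{proof}

By (3), the braid limit is a rack on $M$. We show that these racks contain all finite ones. The points $p$ must record the translations $s_x$ through $L_p(0)$. They must also separate elements with equal translations, and they must all lie in one connected manifold.

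\begin{theorem}\label{thm:rack}
For every finite rack $X$ there are a product of Grassmannians $M$ as above and an injection $x\mapsto p_x$ of $X$ into $M$ such that
\[
\check r(\infty)(p_x,p_y)=(p_{x\tr y},\ p_x)\qquad\text{for all }x,y\in X .
\]
\end{theorem}

\begin{proof}
Choose $N\ge2$ with $s_x^N=\id$ for all $x$. Let $C$ be the cyclic shift of $\C^N$. On $\C^d=\C X\otimes\C^N$ put $g_x=s_x\otimes C$. These operators are unitary, and $g_xg_yg_x^{-1}=g_{x\tr y}$.

The eigenvalues of $s_x$ are $N$-th roots of unity, and $C$ has each such root exactly once. So every $N$-th root of unity is an eigenvalue of $g_x$ with multiplicity $|X|$, whatever $x$ is. Let $E_j(x)$ be the spectral projection of $g_x$ for the eigenvalue $e^{2\pi ij/N}$. Let $F(x)$ be the orthogonal projection onto $e_x\otimes\C^N$.

Take the $N+1$ distinct points
\[
\zeta_j=e^{\pi ij/N}\quad(1\le j<N),\qquad \zeta_N=e^{i},\qquad \zeta_{N+1}=e^{i(\pi-1)},
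\]
and put
\[
p_x=\big(E_1(x),\dots,E_{N-1}(x),F(x),F(x)\big).
\]
The ranks do not depend on $x$, so all the $p_x$ lie in one product of Grassmannians. The projection $F(x)$ determines $x$, so the map is injective. Moreover $g_x\cdot p_y=p_{x\tr y}$.

We have $b_{\zeta,P}(0)=1-P+\zeta^2P$ when $|\zeta|=1$. Hence the first $N-1$ factors of $L_{p_x}(0)$ multiply to $g_x$. The last two cancel, since $\zeta_N^2\zeta_{N+1}^2=1$. Thus $L_{p_x}(0)=g_x$, and Proposition \ref{prop:soliton}(3) gives the result.
\end{proof}

Combining this with Theorem \ref{thm:guitar}, we obtain Theorem B.

\begin{corollary}\label{cor:all}
Let $(X,\check r)$ be a finite non-degenerate solution, for instance a deformed solution on a finite skew brace. There is a family $\check r(u)$ as in Proposition \ref{prop:soliton} such that, for every $m$, the action of the braid group on $X^m$ embeds in its action on $M^m$ by $\check r(\infty)$. The embedding is the twist of Theorem \ref{thm:guitar}, followed by $x\mapsto p_x$ in each coordinate.
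\end{corollary}

\begin{remark}
The exceptional set in Proposition \ref{prop:soliton}(4) is unavoidable on a closed manifold of positive dimension. Suppose that a family were continuous on $[1,\infty]\times M\times M$, with $\check r(1)=\id$ and $\check r(\infty)$ non-degenerate. For fixed $p$, the maps $q\mapsto p'$ would form a homotopy from a constant map to a homeomorphism of $M$. But such a manifold is not contractible.
\end{remark}

The real difficulty in Theorem A is the finite dimension of $V$. If infinite-dimensional spaces are allowed, then every solution can be Baxterized linearly, and no twist is needed.

\begin{proposition}
Let $(X,\check r)$ be a finite solution. On $L^2(\R)\otimes\C X$ there is a strongly continuous family of unitary solutions $\check R(s)$ of the YBE with additive parameter $s\in\R$, such that $\check R(0)=\id$ and $\check R(s)$ converges strongly to $\mathcal P\otimes\check r$ as $s\to+\infty$. Here $\mathcal P$ is the flip of $L^2(\R)\otimes L^2(\R)$.
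\end{proposition}

\begin{proof}
On $L^2(\R^2;\C X\otimes\C X)$ put $(Sf)(a,b)=\check r^{\,\sgn(b-a)}f(b,a)$. This is a unitary involution. For signs $i,j,l$, the identity
\[
\check r_{12}^{\,i}\,\check r_{23}^{\,j}\,\check r_{12}^{\,l}=\check r_{23}^{\,l}\,\check r_{12}^{\,j}\,\check r_{23}^{\,i}
\]
holds unless $i=l=-j$. That case does not occur for the signs of $b-a$, $c-a$ and $c-b$. So $S$ satisfies the braid relation.

Therefore $Y(s)=(1+\mathrm{i}sS)/(1+\mathrm{i}s)$ is a unitary solution with additive parameter. It commutes with $U_s\otimes U_s$, where $(U_sf)(a)=f(a-s)$. Hence its gauge transform $\check R(s)=(1\otimes U_{-s})Y(s)(U_s\otimes1)$ is again a solution. Explicitly,
\[
(\check R(s)f)(a,b)=\frac{f(a-s,b+s)+\mathrm{i}s\;\check r^{\,\sgn(b-a+s)}f(b,a)}{1+\mathrm{i}s}.
\]
The continuity and the limit follow by dominated convergence.
\end{proof}

This last family is only a gauge transform of the rational $R$-matrix of an involutive solution on $\R\times X$, so it gives no new spin chain. The main question left open is whether a finite rack with non-abelian displacement group can have a finite-dimensional Baxterization in the sense of Definition \ref{def:bax}. For skew braces with non-abelian additive group, our general results are only those of this section. The space $V$ in Theorem A is also large, of dimension $n^{2(k-1)|S|}$, and we have not determined the least possible dimension. Finally, it would be interesting to identify the quantum algebra of the twisted matrices $J^{-1}\Phi^S(u)J$ and to compute the spectrum of the associated chains.

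\end{document}
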